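\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\VN}{V\~u Ng\d{o}c}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\sc The complete Taylor series invariant of coupled angular momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the whole Taylor series invariant of the coupled angular momenta, which was known up to degree two. Every coefficient is given by an explicit finite formula. The formula holds for all values of the parameters, and more generally for every focus-focus fiber, once or twice pinched, of the six-parameter family of Hohloch and Palmer. In the second part of the paper we show that for the coupled angular momenta the series continues analytically to the interior of the image of the momentum map. We find its exact radius of convergence on the vertical axis, and we prove that its coefficients on this axis satisfy no linear recurrence with polynomial coefficients.
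\end{abstract}

\section{Introduction}

\subsection{Coupled angular momenta and their generalization}

Let $R_1,R_2>0$ and equip $M=\Sp^2\times\Sp^2$ with the form $\omega=-(R_1\omega_{\Sp^2}\oplus R_2\omega_{\Sp^2})$. We study the integrable systems $F=(J,H)$ given by
\begin{equation}\label{eq:family}
J=R_1z_1+R_2z_2,\qquad H=t_1z_1+t_2z_2+t_3(x_1x_2+y_1y_2)+t_4z_1z_2 ,
\end{equation}
a family due to Hohloch and Palmer \cite{HP}. For $R_1<R_2$ and $(t_1,t_2,t_3,t_4)=(1-t,0,t,t)$ one gets the \emph{coupled angular momenta} of Sadovski\'i and Zhilinski\'i \cite{SZ}. These are semitoric with one focus-focus point when $t^-<t<t^+$, where $t^\pm=R_2/(2R_2+R_1\mp2\sqrt{R_1R_2})$; see \cite{LFP}.

Of the five invariants which classify simple semitoric systems \cite{PV}, only one contains infinitely many numbers. It is \VN's \emph{Taylor series invariant} \cite{VN}
\[ S^\infty=a_1X+a_2Y+\sum_{i+j\ge2}b_{ij}X^iY^j, \]
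which classifies a neighborhood of the focus-focus fiber. Our aim is to compute all of it.

The function $J$ has four critical points, two of which are extrema. Hence only $m_0=(0,0,1,0,0,-1)$ and $m_2=(0,0,-1,0,0,1)$ can be focus-focus, and exchanging the two spheres exchanges these points. There is no focus-focus point if $t_3=0$, and a half-turn of one sphere changes the sign of $t_3$. So we lose nothing by studying $m_0$ for $t_3>0$, provided that we allow all $R_1,R_2$.

\subsection{Past works}

Le Floch and Pelayo \cite{LFP} computed the polygon and height invariants of the coupled angular momenta for $t=1/2$, and $a_1,a_2$ for $(R_1,R_2,t)=(1,5/2,1/2)$. The closest work to ours is that of Alonso, Dullin and Hohloch \cite{ADH}. For all $R_1,R_2,t$ they obtained the polygon, the height, the twisting index, and $S^\infty$ up to degree two. Alonso, Hohloch and Palmer \cite{AHP} reached degree two for a one-parameter subfamily of \eqref{eq:family} with two focus-focus points, and Alonso and Hohloch \cite{AH} computed the height for a four-parameter subfamily. Finitely many terms are also known for the spherical pendulum \cite{Dul}, the spin-oscillator \cite{ADH0} and the champagne bottle \cite{Chr}. These computations expand elliptic integrals near a singular modulus. Computer algebra can carry them to higher degree, but they give no expression for the general term. For twice pinched fibers the invariants were constructed by Pelayo and Tang \cite{PT}; we know of no previous computation of them for \eqref{eq:family}.

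We borrow two ideas. The first is Dullin's observation \cite{Dul} that the Birkhoff normal form is the inverse of the period over a vanishing cycle. The second comes from Seiberg--Witten theory and matrix models, where the image of the prepotential under a homogeneity operator is computed from Riemann's bilinear relations \cite{Mat,IM,EM}. We show that an identity of this kind removes the logarithmic singularity of the action, so that everything reduces to residues at a single point. The proof given here is independent of these references.

\subsection{Main results}

\subsubsection{The invariants to all orders}

Set
\[ \rho=\sqrt{R_1R_2},\quad \delta=\frac{t_4}{t_3},\quad c=\frac{R_2(t_4-t_1)+R_1(t_2+t_4)}{t_3},\quad D=4\rho^2-c^2,\quad \tau=R_1+R_2-c\delta,\quad \mu=\frac c\rho . \]
When $D>0$, define $\kappa\ge0$ and, if $\kappa\ne0$, the angle $\chi\in[-2\pi,0)$ by
\[ \Xi=4\delta\rho^2-c(R_1+R_2)+i(R_1-R_2)\sqrt D=2\rho\kappa\, e^{i\chi}. \]
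Thus $\kappa=0$ exactly when $R_1=R_2$ and $t_1=t_2$. We introduce three Laurent polynomials in $s$,
\[ f=s^{-1}+\mu+s,\qquad g=\frac{\Xi s^{-1}-4\rho\tau+\overline\Xi s}{8D^{3/2}},\qquad \ell=Zf+iX(s^{-1}-s)-(4-\mu^2)X^2g, \]
and the power series $U(s)$ with $U(0)=0$ and $sU'=1/(fg)$. Let $\CT$ be the constant term of the Laurent expansion at $s=0$. Treating $X,Z$ as real variables, put
\begin{equation}\label{eq:YW}
\cY(X,Z)=\re\sum_{k\ge0}\frac1{k+1}\binom{2k}k\CT\frac{g^k\ell^{k+1}}f,\qquad
\cW(X,Z)=\re\sum_{k\ge1}\binom{2k}k\CT\big(Ug^k\ell^k\big).
\end{equation}
The $k$-th terms vanish to order at least $k$, so each coefficient of $\cY$ and $\cW$ is a finite sum.

\begin{thm}\label{thm:main}
Let $t_3>0$. The point $m_0$ is of focus-focus type if and only if $D>0$. In that case the series $S^\infty$ converges near the origin, and for all $i+j\ge2$
\begin{equation}\label{eq:bij}
b_{ij}=\frac1{1-i-j}\sum_{n=0}^{i+j-1}(-1)^n\binom{j+n}n\,[X^iZ^{j+n}]\Big(\cW\cdot(\cY-Z)^n\Big),
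\end{equation}
where the brackets extract a coefficient. Moreover:
\begin{enumerate}
\item if $\kappa\ne0$, the fiber of $m_0$ is a once pinched torus, the linear terms are
\[ a_1=\chi+\frac\pi2,\qquad a_2=\ln\frac{4D^{3/2}}{\rho\kappa}, \]
and the height invariant $h$ is given by
\[ \pi h=(R_1+R_2)\arccos\frac\mu2-(R_2-R_1)(\pi+\chi)+\big(\delta(R_1+R_2)-c\big)\int_0^{p_*}\frac{dp}{\sqrt{\Gamma(p)}}, \]
where $p_*$ is the least positive root of $\Gamma(p)=D-2\tau p+(1-\delta^2)p^2$;
\item if $\kappa=0$, the fiber is a twice pinched torus, $a_1=-\pi$, $a_2=\ln(16D)$, $\pi h=2R_1\arccos\delta$, and the transition series of \cite{PT} is $Y$.
\end{enumerate}
\end{thm}

The conventions are those of \cite{ADH} and are recalled in Section \ref{sect:description}.

\begin{cor}\label{cor:poly}
Let $\kappa\ne0$ and $\nu=-2\tau/\kappa$. Then $e^{(i+j-1)a_2}b_{ij}$ is a universal polynomial in $\mu,\nu,\cos\chi,\sin\chi$ with rational coefficients. With $A=\mu^2+\nu^2$ and $B=\mu^4+\nu^4-6A$, the first ones are
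\begin{gather*}
e^{a_2}b_{20}=(\tfrac A2-1)\cos\chi-\tfrac32\mu\nu,\quad e^{a_2}b_{11}=-(A+4)\sin\chi,\quad e^{a_2}b_{02}=-(\tfrac A2+3)\cos\chi-\tfrac52\mu\nu,\\
\begin{aligned}
6e^{2a_2}b_{30}&=-(B+12)\sin2\chi+2\mu\nu(A-36)\sin\chi,\\
2e^{2a_2}b_{21}&=-(B-6)\cos2\chi+2\mu\nu(A-6)\cos\chi-3\mu^2\nu^2-18A-18,\\
2e^{2a_2}b_{12}&=(B-12)\sin2\chi-2\mu\nu(A+36)\sin\chi,\\
6e^{2a_2}b_{03}&=(B-14)\cos2\chi-2\mu\nu(A+82)\cos\chi-13\mu^2\nu^2-62A-46.
\end{aligned}
\end{gather*}
For the coupled angular momenta, as $t\to t^\pm$, the number $e^{a_2}$ is of order $|t-t^\pm|^{3/2}$ and each $e^{(i+j-1)a_2}b_{ij}$ tends to a rational number independent of $R_1,R_2$.
\end{cor}

The last assertion quantifies, in every degree, the divergence at the Hopf bifurcation observed in \cite{ADH}.

\begin{rmk}
For the example $(R_1,R_2,t)=(1,5/2,1/2)$ of \cite{LFP} we find
\begin{align*}
S^\infty={}&\arctan\left(\tfrac{13}9\right)X+\left(\tfrac72\ln2+3\ln3-\tfrac32\ln5\right)Y+\tfrac{19}{180}X^2+\tfrac7{40}XY-\tfrac{11}{270}Y^2\\
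&-\tfrac{47}{4800}X^3-\tfrac{145243}{2332800}X^2Y-\tfrac{1081}{43200}XY^2-\tfrac{87719}{2332800}Y^3+O(4).
\end{align*}
The first line agrees with \cite[Theorem A]{ADH}. In the convention used there and here, $a_1$ is $\arctan\frac{13}9$ rather than the value $\arctan\frac9{13}$ printed in \cite{LFP}. As another check, substituting $(\mu,\nu,\chi,e^{a_2})=(0,-2,-\frac\pi2,32)$ in Corollary \ref{cor:poly} returns the quadratic and cubic terms found for the spin-oscillator in \cite[Theorem A]{ADH0}.
\end{rmk}

\subsubsection{Convergence and linear recurrences}

It is natural to ask where the series converges, and whether the inversion hidden in \eqref{eq:bij} can be avoided. For the coupled angular momenta one has $\delta=1$ and $\kappa=\tau=(1-t)R_2/t$. Below, $X$ will be the value of $J-J(m_0)$ and $Z$ that of an affine combination of $J$ and $H$, so that $\cY$ is a function near $F(m_0)$. Set
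\begin{gather*}
\Theta(\varphi)=8e^{-a_2}(\mu+2\cos\varphi)\big(\cos(\varphi-\chi)-1\big),\qquad Z_+=\frac1{\max\Theta}>0,\qquad Z_-=\frac1{\min\Theta}<0,\\
Y_\pm=\frac1\pi\int_0^{2\pi}\frac{Z_\pm\,d\varphi}{1+\sqrt{1-Z_\pm\Theta(\varphi)}}.
\end{gather*}

\begin{thm}\label{thm:conv}
Consider the coupled angular momenta with $R_1<R_2$ and $t^-<t<t^+$.
\begin{enumerate}
\item The map $(X,\cY)$ continues to an analytic diffeomorphism from the interior of $F(M)$ onto an open set $\mathcal D$, and the sum of $S^\infty$ continues analytically to $\mathcal D$. The axis $X=0$ meets $\mathcal D$ in the interval $(Y_-,Y_+)$.
\item The radius of convergence of $S^\infty(0,Y)$ is exactly $\min(Y_+,-Y_-)$.
\item There is an absolute constant $r>0$ such that $S^\infty$ converges absolutely for $|X|,|Y|<re^{a_2}$. It does not converge absolutely when $|Y|>e^{a_2}/2$.
\item The sequence $(b_{0j})_j$ satisfies no nontrivial linear recurrence with coefficients polynomial in $j$.
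\end{enumerate}
\end{thm}

So, on the vertical axis, the radius is the distance from the focus-focus value to the nearer of the two boundary points of $F(M)$, measured in Eliasson's coordinate. By \cite{WZ}, the last item rules out a formula for $b_{0j}$ as a terminating multiple sum of a proper hypergeometric term. We do not determine the exact domain of convergence in two variables, nor the radius for the other members of \eqref{eq:family}.

\subsection{Structure of the article}

Section \ref{sect:classical} reduces the system and describes the singular fiber. Theorem \ref{thm:main} is proved in Section \ref{sect:invariants} and Theorem \ref{thm:conv} in Section \ref{sect:conv}. The appendix contains a uniqueness lemma and the proof of Corollary \ref{cor:poly}.

\section{Classical properties of $F$}\label{sect:classical}

\subsection{Reduction and the critical point $m_0$}

Hamiltonian vector fields are defined by $\omega(X_H,\cdot)=-dH$. Let $\theta_1,\theta_2$ be the longitudes on the two spheres, and set
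\[ u=R_1(1-z_1),\quad v=R_2(1+z_2),\quad X=v-u=J-J(m_0),\quad p=\frac{u+v}2,\quad\theta=\theta_2-\theta_1 . \]
Then $\omega=dp\wedge d\theta+\frac12dX\wedge d(\theta_1+\theta_2)$. Subtracting a constant multiple of $X$ from $\rho^2(H-H(m_0))/t_3$ gives
\begin{equation}\label{eq:K}
K=cp-\delta\Big(p^2-\frac{X^2}4\Big)+\sqrt\Pi\,\cos\theta,\qquad\Pi=uv(2R_1-u)(2R_2-v).
\end{equation}
Replacing $(J,H)$ by $(X,K)$ does not affect the invariants. We write $E$ for the value of $K$, and $Z=2E/\sqrt D$.

The reduced space at level $X$ is a sphere with coordinates $(p,\theta)$ and area form $dp\wedge d\theta$. Its \emph{lower pole} is $p=|X|/2$ and its \emph{upper pole} is $p=\min(2R_1+X/2,2R_2-X/2)$. The reduced flow satisfies $\dot\theta=\partial_pK$ and $\dot p=\sqrt\Pi\sin\theta$. Hence on $\{K=E\}$
\begin{equation}\label{eq:P}
\dot p^2=P(p):=\Pi-\big(E-cp+\delta(p^2-X^2/4)\big)^2 .
\end{equation}

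\begin{lm}\label{lm:ff}
The linearized flow of $K+rX$ at $m_0$ has eigenvalues $\pm\frac12\sqrt D\pm ir$. In particular $m_0$ is of focus-focus type if and only if $D>0$.
\end{lm}

\begin{proof}
In the coordinates $\xi_1=\sqrt u\,e^{i\theta_1}$, $\xi_2=\sqrt v\,e^{i\theta_2}$, the flow of $X$ is scalar multiplication by $e^{it}$. The quadratic part of $K$ is $\frac c2(|\xi_1|^2+|\xi_2|^2)+2\rho\re(\xi_1\bar\xi_2)$. Its flow is generated by the traceless matrix $i\left(\begin{smallmatrix}-c/2&-\rho\\ \rho&c/2\end{smallmatrix}\right)$, whose square is $\frac D4\mathrm{Id}$.
\end{proof}

\subsection{The singular fiber}

From now on $D>0$. Let $R=\min(R_1,R_2)$ and $\Pi_0(p)=(2R_1-p)(2R_2-p)$. Direct expansion gives
\begin{equation}\label{eq:Gamma}
\Gamma(p)=\Pi_0(p)-(c-\delta p)^2,\qquad \kappa^2=\tau^2-(1-\delta^2)D .
\end{equation}

\begin{lm}\label{lm:fiber}
The fiber of $m_0$ is connected. If $\kappa\ne0$, its only critical point is $m_0$; moreover $p_*\le2R$ is a simple root of $\Gamma$, and $\Gamma<0$ on $(p_*,2R]$. If $\kappa=0$, its critical points are $m_0$ and $m_2$, and both are focus-focus.
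\end{lm}

\begin{proof}
For $X=0$ we have $K=p\,(c-\delta p+\sqrt{\Pi_0}\cos\theta)$. Let $\kappa\ne0$. By \eqref{eq:Gamma} the roots of $\Gamma$ are simple, and $\Gamma(0)>0\ge\Gamma(2R_i)$. If $\Gamma\geq 0$ somewhere in $(p_*,2R]$, then $2R_1=2R_2$ is the second root of $\Gamma$, which forces $c=2\delta R$ and $\kappa=0$. So the reduced fiber is one loop through the lower pole, lying over $[0,p_*]$.

On this loop $\partial_\theta K\ne0$ for $0<p<p_*$. At $p=p_*<2R$ we have $\partial_pK\ne0$, because the root is simple. If $p_*=2R$, then $R_1\ne R_2$. Exactly one of the two spins is then at a pole, and $d(x_1x_2+y_1y_2)$ is not in the span of $dz_1,dz_2$, so this point is regular too.

If $\kappa=0$, then $c=2\delta R$, $|\delta|<1$, and $K=p(2R-p)(\delta+\cos\theta)$ for $X=0$. The reduced fiber consists of two meridians. Exchanging the spheres is a symplectomorphism which preserves $F$ and sends $m_0$ to $m_2$.
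\end{proof}

We let $N\in\{1,2\}$ be the number of critical points in this fiber.

\section{Symplectic invariants}\label{sect:invariants}

\subsection{Description of the invariants}\label{sect:description}

By Eliasson's theorem (see \cite{VW}), there are a smooth function $\eta(X,E)$ with $\partial_E\eta>0$ and symplectic coordinates near $m_0$ in which $(X,\eta(X,K))=(u_1\xi_2-u_2\xi_1,\,u_1\xi_1+u_2\xi_2)$. Comparing eigenvalues with Lemma \ref{lm:ff} gives $\eta=Z+O(2)$. If $N=2$, the symmetry lets us use the same function $\eta$ at $m_2$. The transition series of \cite{PT} expresses one of these two functions in terms of the other, so it equals $Y$.

For small $(X,E)\ne0$ the fiber is a regular torus. For $X>0$, let $\cA(X,E)$ be the area of $\{K<E\}$ in the reduced sphere. This is an action integral. It is real analytic, and it tends to $2\pi h$ at the origin, where $h$ is the height invariant. We use the following result (\cite{VN} for $N=1$, \cite{PT} for $N=2$; see also \cite[Section 2.2]{ADH}): there is a function $S$, smooth near the origin, with $S(0)=0$ and
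\begin{equation}\label{eq:VN}
\cA=2\pi h+S(X,\eta)-N\im(\zeta\log\zeta-\zeta),\qquad\zeta=X+i\eta,\quad X>0 .
\end{equation}
Here $\log$ is the principal branch. The invariant $S^\infty$ is the Taylor series of $S$. Another choice of action changes $a_1$ by a multiple of $2\pi$. We keep the real number $a_1$ attached to $\cA$; in the semitoric case this lift encodes the twisting index \cite[Theorem 1.1]{AHP}.

\subsection{Parametrization of the complexified fibers}

The coordinate $w=e^{i\theta}\sqrt{v(2R_1-u)/\big(u(2R_2-v)\big)}$ satisfies $2\sqrt\Pi\cos\theta=wu(2R_2-v)+w^{-1}v(2R_1-u)$. Therefore
\begin{equation}\label{eq:curve}
2w(E-K)=\mathcal F(w,p):=Gp^2-2Qp+L,
\end{equation}
where
\[ Q=R_2w^2+cw+R_1,\qquad G=w^2+2\delta w+1,\qquad L=2Ew+X(R_2w^2-R_1)-\tfrac14X^2G . \]
With $y=Q-Gp$, the equation $K=E$ gives $y^2=\Delta(w):=Q^2-GL$. Let $C$ be this double cover of the Riemann sphere, and $\iota$ its involution $y\mapsto-y$. Consider the forms
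\[ \lambda=p\,\frac{dw}w,\qquad\alpha=\frac{dw}y,\qquad dW=\frac{2Q}G\frac{dw}w . \]
Derivatives with respect to parameters are always taken at fixed $w$. We have
\begin{equation}\label{eq:forms}
\partial_E\lambda=\alpha,\qquad\partial_X\lambda=\frac{\partial_XL}{2w}\,\alpha,\qquad\lambda=\frac12dW-\frac{\Delta}{wG}\,\alpha,\qquad\lambda+\iota^*\lambda=dW .
\end{equation}
It is essential that $dW$ does not depend on $(X,E)$.

The roots of $Q$ are $w_\pm=(-c\pm i\sqrt D)/(2R_2)$, and $G(w_+)=w_+\Xi/(2\rho^2)$. If $\kappa=0$, then $Q=RG$. In both cases $Q/G$ and $\Delta/G$ are holomorphic near $w_\pm$. Fix a small closed disc $\mathbb D_+$ centered at $w_+$ in the upper half-plane, in which $G$ has no zero other than possibly $w_+$. Let $\mathbb D_-$ be its conjugate. Let $W_\pm$ be the primitive of $dW$ on $\mathbb D_\pm$ which vanishes at $w_\pm$.

For small $(X,E)$, the curve $C$ splits into four pieces. Two of them, $C_\pm$, lie over $\mathbb D_\pm$. Over the complement of the discs there are two sheets: $C_0$, on which $y=Q\sqrt{1-GL/Q^2}$, and $C_1=\iota(C_0)$. On $C_0$ the function $p=L/(Q+y)$ is holomorphic and $O(|X|+|E|)$, with $p(0)=-X/2$ and $p(\infty)=X/2$. So the only poles of $\lambda$ on $C_0$ are simple poles at $0$ and $\infty$, each with residue $-X/2$. Let $\gamma_\pm$ be the boundary circles of $C_0$, oriented counterclockwise around $w_\pm$.

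\begin{lm}\label{lm:periods}
The series $\cY$ and $\cW$ converge near the origin, $\cY=Z+O(2)$ and $\cW=NZ+O(2)$. Moreover
\[ \oint_{\gamma_+}\lambda=\pi(\cY+iX),\qquad\oint_{\gamma_+}\alpha=\frac{2\pi}{\sqrt D}\,\partial_Z\cY,\qquad\im\oint_{\gamma_+}W_+\alpha=-\frac\pi{\sqrt D}\,\cW . \]
\end{lm}

\begin{proof}
The M\"obius transformation $s=\frac{w_-}{|w_-|}\frac{w-w_+}{w-w_-}$ maps the upper half-plane to the unit disc. Substitution gives
\[ \frac{dw}Q=\frac{ds}{i\sqrt D\,s},\qquad\frac wQ=-\frac\rho Df,\qquad\frac GQ=-\frac{4\sqrt D}\rho g,\qquad\frac{R_2w^2-R_1}Q=-\frac{i\rho}{\sqrt D}(s^{-1}-s). \]
Hence $L/Q=-\rho\ell/\sqrt D$, $\Delta=Q^2(1-4g\ell)$ and $W_+=U/(2i)$. On $C_0$,
\begin{equation}\label{eq:ins}
\lambda=\frac\ell{f\,(1+\sqrt{1-4g\ell})}\frac{ds}{is},\qquad\alpha=\frac1{\sqrt D\sqrt{1-4g\ell}}\frac{ds}{is}.
\end{equation}
Expand in powers of $g\ell$, which is uniformly small on $\gamma_+$, and integrate term by term. This proves the convergence, the third formula, and the real part of the first.

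Complex conjugation maps $\gamma_+$ to $-\gamma_-$. So the residue theorem on $C_0$ reads $2i\im\oint_{\gamma_+}\lambda=2\pi iX$, which completes the first formula. The second follows by differentiation. Finally $\CT(\ell/f)=Z+iX+O(2)$. Since $U$ vanishes to order $2/N$ at $s=0$, we also get $2\CT(Ug\ell)=N(Z+iX)+O(2)$.
\end{proof}

\subsection{The Taylor series invariant}

\paragraph{A homogeneity identity.} We now take $X$ and $Y=\cY(X,Z)$ as coordinates near the origin. In these coordinates, let
\[ \cE=X\partial_X+Y\partial_Y,\qquad \Psi(X,Y)=\frac{\cW}{\partial_Z\cY}=NY+O(2). \]

\begin{prop}\label{prop:euler}
On a small half-disc $\{X>0\}$, the function $(1-\cE)\cA-\Psi$ is constant.
\end{prop}

\begin{proof}
By analyticity it is enough to prove this on some open subset. We work near a point with $X=0$ and $E>0$ small. There $\Delta$ has exactly two zeros in $\mathbb D_+$, and they are distinct. Indeed, for $\kappa\ne0$ they are $w_+\pm\sqrt{2Ew_+G(w_+)}/Q'(w_+)+O(E)$. For $\kappa=0$ they are $w_+$ and a zero of $R^2G-2Ew$. So $C_\pm$ are annuli, on which $\alpha$, $\lambda$ and $\partial_X\lambda$ are holomorphic by \eqref{eq:forms}.

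Let $\gamma$ be the real circle $\{K=E\}$ of the reduced sphere, oriented by the flow. It avoids both poles of this sphere, and we view it as a cycle on $C$. By Stokes' formula, $\cA$ and $\oint_\gamma p\,d\theta$ differ by an affine function of $X$. Since $\log|w|$ is a function of $p$ on $\gamma$, we have $\oint_\gamma\lambda=i\oint_\gamma p\,d\theta$. Therefore
\begin{equation}\label{eq:beta}
(1-\cE)\cA=\frac1i\oint_\gamma\beta+\mathrm{const},\qquad\text{where }\beta=(1-\cE)\lambda .
\end{equation}

We first locate $\gamma$ on $C$. Fix $\varepsilon>0$ small. For $(X,E)$ small compared with $\varepsilon$, we have $|p|<\varepsilon$ on $C_0$. We also have $|p|>\varepsilon$ on $C_1$, since there $p=2Q/G-\iota^*p$. As $\Gamma(\varepsilon)>0$, the circle $\gamma$ meets $\{p=\varepsilon\}$ at exactly two points $x_\pm$, with $\pm\sin\theta>0$. They lie on neither sheet, so $x_\pm\in C_\pm$. Since $\dot p=\sqrt\Pi\sin\theta$, the arc $\gamma'=\gamma\cap\{p\le\varepsilon\}$ runs from $x_-$ to $x_+$ and avoids $C_1$. The remaining arc $\gamma''$ runs from $x_+$ to $x_-$ and avoids $C_0$.

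The operator $1-\cE$ kills linear functions of $(X,Y)$. So $\beta$ has no pole on $C_0$, and $\oint_{\gamma_+}\beta=0$ by Lemma \ref{lm:periods}. Hence $\beta=d\Phi$ for a holomorphic function $\Phi$ on the annulus $C_+\cup C_0\cup C_-$. Applying $1-\cE$ to the last identity in \eqref{eq:forms} gives $\beta+\iota^*\beta=dW$. Thus there are numbers $k_\pm$ with
\begin{equation}\label{eq:Phi}
\Phi+\iota^*\Phi=W_\pm+k_\pm\quad\text{on }C_\pm .
\end{equation}
We use $\beta=d\Phi$ on $\gamma'$ and $\beta=dW-d(\iota^*\Phi)$ on $\gamma''$, and obtain
\[ \oint_\gamma\beta=k_+-k_-+\Big(W_+(x_+)+\int_{\gamma''}dW-W_-(x_-)\Big). \]
The bracket is the integral of $dW$ along a path from $w_+$ to $w_-$, so it is locally constant in $(X,E)$.

It remains to compute $k_+-k_-$. The boundary of $C_\pm$ is $\gamma_\pm+\iota\gamma_\pm$, and $\iota^*\alpha=-\alpha$. By Cauchy's theorem on $C_\pm$,
\[ \oint_{\gamma_\pm}(\iota^*\Phi)\alpha=-\oint_{\iota\gamma_\pm}\Phi\alpha=\oint_{\gamma_\pm}\Phi\alpha . \]
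By Cauchy's theorem on $C_0$, the integrals of $\alpha$ and of $\Phi\alpha$ over $\gamma_++\gamma_-$ vanish. Multiply \eqref{eq:Phi} by $\alpha$, integrate over $\gamma_\pm$ and add the two results:
\[ 0=(k_+-k_-)\oint_{\gamma_+}\alpha+\oint_{\gamma_+}W_+\alpha+\oint_{\gamma_-}W_-\alpha=(k_+-k_-)\oint_{\gamma_+}\alpha+2i\im\oint_{\gamma_+}W_+\alpha . \]
By Lemma \ref{lm:periods} this means $k_+-k_-=i\Psi$, and we conclude with \eqref{eq:beta}.
\end{proof}

\paragraph{Computation of the $b_{ij}$.} We need the following variant of \cite[Lemma 4.1]{VN}, which is proved in the appendix.

\begin{lm}\label{lm:flat}
Let $\phi(X,Y)=Y+O(2)$ be smooth and real, and let $z=X+iY$ and $\zeta=X+i\phi$. Suppose that $\im(\zeta\log\zeta-\zeta)-\im(z\log z-z)$ agrees for $X>0$ with a function that is smooth near the origin. Then $\phi-Y$ is flat at the origin.
\end{lm}

\begin{prop}\label{prop:structure}
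Let $\Psi_n$ be the homogeneous part of degree $n$ of $\Psi$, and $\Sigma=\sum_{n\ge2}\Psi_n/(1-n)$. Then $S^\infty=a_1X+a_2Y+\Sigma$. Moreover, for $X>0$ and $z=X+iY$,
\begin{equation}\label{eq:structure}
\cA=2\pi h+a_1X+a_2Y+\Sigma(X,Y)-N\im(z\log z-z).
\end{equation}
\end{prop}

\begin{proof}
The series $\Sigma$ converges wherever that of $\Psi$ converges absolutely. Let $c_0$ be the constant in Proposition \ref{prop:euler}. Since $(1-\cE)\im(z\log z-z)=-Y$, the function
\[ \mathcal R=\cA-c_0-\Sigma+N\im(z\log z-z) \]
satisfies $(1-\cE)\mathcal R=0$. So it is homogeneous of degree one. On the other hand $\eta=Y+O(2)$, and \eqref{eq:VN} gives $\mathcal R=2\pi h-c_0+a_1X+a_2Y+O(|z|^2\ln|z|)$ along each ray. Hence $c_0=2\pi h$ and $\mathcal R=a_1X+a_2Y$, which is \eqref{eq:structure}.

Comparing \eqref{eq:structure} with \eqref{eq:VN}, we see that Lemma \ref{lm:flat} applies to $\phi=\eta$. So $\eta-Y$ is flat, and the two formulas identify the Taylor series of $S$.
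\end{proof}

From now on $S$ denotes the sum of $S^\infty$. To obtain \eqref{eq:bij}, apply Lagrange inversion. For a small circle in the $Z$-plane and much smaller $X,Y$,
\[ \Psi(X,Y)=\frac1{2\pi i}\oint\frac{\cW\,dZ}{\cY-Y}=\sum_{n\ge0}\frac{(-1)^n}{2\pi i}\oint\frac{\cW\,(\cY-Z)^n}{(Z-Y)^{n+1}}\,dZ . \]
The coefficient of $X^iY^j$ in the $n$-th term is $(-1)^n\binom{j+n}n[X^iZ^{j+n}]\,\cW(\cY-Z)^n$. It vanishes for $n\ge i+j$, because $\cW(\cY-Z)^n=O(2n+1)$. This proves \eqref{eq:bij}.

\paragraph{Computation of $a_2$.} Let $X=0$ and $E\to0^+$, and let $T=\partial_E\cA$ be the reduced period. By \eqref{eq:structure},
\[ \tfrac12\sqrt D\,T=a_2-N\ln Z+o(1). \]
By \eqref{eq:P}, $T=2\int_{p_1}^{p_2}dp/\sqrt P$, where $P=p^2\Gamma+2E(cp-\delta p^2)-E^2$ and $[p_1,p_2]$ is the range of $p$ on $\gamma$. The two small roots of $P$ are $p_0,p_1=(-c\mp2\rho)E/D+O(E^2)$, and $P=(p-p_0)(p-p_1)(\Gamma+O(E))$. So for fixed small $\varepsilon$,
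\[ \sqrt D\int_{p_1}^\varepsilon\frac{dp}{\sqrt P}=\ln\frac{4\varepsilon}{p_1-p_0}+O(\varepsilon)+o(1)=\ln\frac{\varepsilon D}{\rho E}+O(\varepsilon)+o(1). \]
If $\kappa\ne0$, then $p_2$ tends to the simple root $p_*$, and the rest of the integral tends to
\[ \sqrt D\int_\varepsilon^{p_*}\frac{dp}{p\sqrt\Gamma}=\operatorname{arcosh}\frac{D/\varepsilon-\tau}\kappa=\ln\frac{2D}{\kappa\varepsilon}+O(\varepsilon). \]
Adding the two parts and using $E=\sqrt D\,Z/2$ gives $a_2=\ln(4D^{3/2}/\rho\kappa)$.

If $\kappa=0$, then $P$ is symmetric about $p=R$, and $\sqrt D\int_\varepsilon^Rdp/(p\sqrt\Gamma)=\ln(2R/\varepsilon)+O(\varepsilon)$. Hence $\frac12\sqrt D\,T=2\ln(2D/E)+o(1)$, and $a_2=\ln(16D)$.

\paragraph{Computation of $a_1$.} Let $\sigma=1$ if $R_1<R_2$, and $\sigma=-1$ otherwise. For small $X\ge0$ the poles are $p=X/2$ and $p=2R+\sigma X/2$. For $X=0$, the value of $K$ at the upper pole is $2Rc_*$, where $c_*=c-2\delta R$. Thus for small $E>0$ the region $\{K<E\}$ contains the lower pole, and it contains the upper pole exactly when $c_*\le0$. Differentiating its area at $X=0^+$, at fixed $E$, gives
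\begin{equation}\label{eq:dX}
\partial_X\cA=-\pi+\sigma\pi\,\mathbf 1_{c_*\le0}-\oint_\gamma\partial_XK\,dt,\qquad\partial_XK=\frac{(R_2-R_1)(E-cp+\delta p^2)}{2\Pi_0}\quad\text{on }\gamma .
\end{equation}
By \eqref{eq:structure}, the left-hand side tends to $a_1-N\pi/2$ as $E\to0^+$. If $\kappa=0$, it equals $-2\pi$, so $a_1=-\pi$.

Assume now $\kappa\ne0$ and $c_*\ne0$, so that $p_*<2R$. On $[0,p_*]$ set
\[ \Xi(p)=\delta\Pi_0-(c-\delta p)(R_1+R_2-p)+i(R_1-R_2)\sqrt\Gamma . \]
Then $\Xi(0)=\Xi$ and $|\Xi(p)|^2=\kappa^2\Pi_0$. Let $\chi(p)$ be the continuous argument of $\Xi(p)$ with $\chi(0)=\chi$. Differentiation gives
\begin{equation}\label{eq:chiprime}
\chi'(p)=\frac{(R_2-R_1)(\delta p-c)}{\Pi_0\sqrt\Gamma}.
\end{equation}
Also $\Xi(p_*)=\frac12(c-\delta p_*)\Gamma'(p_*)$, with $\Gamma'(p_*)<0$. By Lemma \ref{lm:fiber}, $c-\delta p$ has the sign of $c_*$ on $[p_*,2R]$. As $\im\Xi(p)$ does not change sign,
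\begin{equation}\label{eq:chiend}
\chi(p_*)=-\pi\ \text{ if }c_*>0,\qquad\chi(p_*)=(\sigma-1)\pi\ \text{ if }c_*<0 .
\end{equation}
When $E\to0^+$ we have $ET\to0$ and $p/\sqrt P\to1/\sqrt\Gamma$. The part $p\le\varepsilon$ of $\gamma$ contributes $O(\varepsilon)+o(1)$ to the integral in \eqref{eq:dX}. By \eqref{eq:chiprime}, this integral therefore tends to $\chi(p_*)-\chi$. In both cases of \eqref{eq:chiend} we find $\partial_X\cA\to\chi$, that is, $a_1=\chi+\pi/2$.

Finally let $\kappa\ne0$ and $c_*=0$, so that $R_1\ne R_2$. By \eqref{eq:structure}, $a_1=\partial_X(\cA-\Sigma)(0^+,Y)+\pi/2$ for any small fixed $Y>0$. The fiber over this point is regular, so the right-hand side is continuous in $c$. So is $\chi$, and the formula for $a_1$ persists.

\subsection{The height invariant}

For $X=0$, the set $\{K<0\}$ meets the circle of level $p$ in an arc of length $2\vartheta(p)$, where $\vartheta=\arccos\big((c-\delta p)/\sqrt{\Pi_0}\big)$ wherever $\Gamma\geq 0$. Hence $\pi h=\int_0^{2R}\vartheta\,dp$. If $\kappa=0$, then $\vartheta=\arccos\delta$ is constant.

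Let $\kappa\ne0$. By continuity we may assume $c_*\ne0$. On $[p_*,2R]$ we have $\vartheta=\pi\mathbf 1_{c_*<0}$. On $[0,p_*)$ we have $\vartheta'=\re\Xi(p)/(\Pi_0\sqrt\Gamma)$, and with \eqref{eq:chiprime} this yields
\[ \frac d{dp}\Big((p-R_1-R_2)\vartheta+(R_2-R_1)\chi(p)\Big)=\vartheta+\frac{c-\delta(R_1+R_2)}{\sqrt\Gamma}. \]
By \eqref{eq:chiend}, the value of the bracket at $p_*$ plus $\int_{p_*}^{2R}\vartheta\,dp$ equals $-\pi(R_2-R_1)$ in both cases. Integrating from $0$ to $p_*$ gives the formula for $h$. The proof of Theorem \ref{thm:main} is complete.

\section{Convergence for the coupled angular momenta}\label{sect:conv}

In this section $R_1<R_2$, $\delta=1$, $G=(w+1)^2$, $\kappa=\tau>0$ and $N=1$. The zeros of $f$ and $g$ correspond to $w=0,\infty,-1$, so they lie on the unit circle. Hence $1/f$ and $U$ are holomorphic in the open unit disc. By \eqref{eq:ins}, for $r<1$ and small $(X,Z)$,
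\begin{equation}\label{eq:integrals}
\begin{gathered}
\cY+iX=\frac1{2\pi i}\oint_{|s|=r}\frac{2\ell}{f(1+\sqrt{1-4g\ell})}\frac{ds}s,\qquad
\cW=\re\frac1{2\pi i}\oint_{|s|=r}\frac U{\sqrt{1-4g\ell}}\frac{ds}s,\\
\partial_Z\cY=\frac1{2\pi}\int_0^{2\pi}\frac{d\varphi}{\sqrt{1-4g\ell}}\qquad(s=e^{i\varphi}).
\end{gathered}
\end{equation}
With $r$ close to $1$, these formulas continue $\cY$ and $\cW$ as long as $1-4g\ell$ avoids $(-\infty,0]$ on the unit circle. For $X=0$ we have $4g\ell=Z\Theta(\varphi)$ on this circle.

The trigonometric polynomial $\Theta$ has degree two. It has two simple zeros and one double zero. So it takes both signs, and by Rolle's theorem it has four distinct critical points, which are therefore non-degenerate.

\subsection{Continuation to the image of the momentum map}

Let $\cB=\{-2R_1<X<2R_2,\ K_-(X)<E<K_+(X)\}$, where $K_\pm(X)$ are the extrema of $K$ at level $X$. This topological disc is the interior of the image of $(X,K)$. All its points except the origin are regular values \cite[Section 2]{LFP}.

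\begin{lm}\label{lm:positive}
For $(X,E)\in\cB\setminus\{0\}$, the cubic $P$ has three distinct real roots. For $(X,E)\in\cB$, we have $1-4g\ell>0$ on the unit circle. Moreover $Z_\pm=2K_\pm(0)/\sqrt D$.
\end{lm}

\begin{proof}
The leading coefficient of $P$ is $-2\tau<0$. We have $P\le0$ on $[-|X|/2,|X|/2]$ and at the upper pole, because $\Pi\le0$ there. Between the poles $P$ is positive somewhere, for otherwise $K-E$ would not change sign. So the roots satisfy $p_0\le-|X|/2\le|X|/2\le p_1<p_2$. The equality $p_0=p_1$ forces $X=E=0$.

The second claim says that $\Delta/Q^2>0$ on the real projective line. This is true at the origin of $\cB$. It is always true at $w=0,\infty,-1$, where the values are $(1+X/2R_1)^2$, $(1-X/2R_2)^2$ and $1$. If the claim failed, then by connectedness $\Delta$ would have a real double root $w\ne-1$ at some point of $\cB\setminus\{0\}$. Since $G\mathcal F=(Gp-Q)^2-\Delta$, the point $(w,Q/G)$ would be singular on $\{\mathcal F=0\}$. But $\mathcal F$ is quadratic in $w$ with discriminant $-4P$. So $P$ would have a multiple root, a contradiction.

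For $X=0$, the extrema of $K$ are not attained at the poles: $K$ takes both signs near the lower pole, and the upper pole is a regular point. At an extremum $w$ is real and $dK=0$, so $y=-\frac12\partial_p\mathcal F=0$. Thus $1-Z\Theta$ has a zero when $E=K_\pm(0)$, and no zero for $E$ between these values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}, item 1]
By Lemma \ref{lm:positive} and \eqref{eq:integrals}, $\cY$ is analytic on $\cB$ and $\partial_Z\cY>0$. So $(X,\cY)$ is a diffeomorphism onto its image, and $z=X+i\cY$ vanishes only at the origin. The function $\cA-2\pi h+\im(z\log z-z)$ can then be continued along every path in $\cB\setminus\{0\}$. Near the origin it equals $S$, so it is single-valued and analytic on $\cB$. Finally, \eqref{eq:integrals} gives
\begin{equation}\label{eq:Yaxis}
\cY(0,Z)=\frac1{2\pi}\int_0^{2\pi}\frac{2Z\,d\varphi}{1+\sqrt{1-Z\Theta}},
\end{equation}
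which maps $(Z_-,Z_+)$ onto $(Y_-,Y_+)$.
\end{proof}

\subsection{The radius of convergence}

We now set $X=0$ and drop this variable. Let $r_0=\min(Y_+,-Y_-)$.

\begin{prop}\label{prop:lower}
The function $S(Y)$ is holomorphic in the disc $|Y|<r_0$.
\end{prop}

\begin{proof}
Let $\Omega=\C\setminus\big((-\infty,Z_-]\cup[Z_+,\infty)\big)$. By \eqref{eq:integrals}, $\cY$ and $\cW$ are holomorphic on $\Omega$; for $\cW$, replace the real part by the mean of the integral and its Schwarz reflection. Moreover $\re\cY'>0$ on $\Omega$.

The function $\cY$ extends continuously to both sides of the slits. The integrand in \eqref{eq:Yaxis} equals $2(1-\sqrt{1-Z\Theta})/\Theta$, whose real part is a nondecreasing function of real $Z$. Hence $|\re\cY|\ge r_0$ on the slits.

Next, $\re\big(1/(1+\sqrt{1-Z\Theta})\big)$ is always positive. Where $\re(Z\Theta)\le0$, it is at least $2^{-1/2}/(1+\sqrt{1+|Z\Theta|})$, and this happens on one of the sets $\{\Theta>0\}$, $\{\Theta<0\}$. So $|\cY(Z)|\ge\mathrm{const}\cdot|Z|^{1/2}$ for large $|Z|$.

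It follows that over the disc $|Y|<r_0$ the map $\cY\colon\Omega\to\C$ is a proper local biholomorphism, hence a trivial covering. So the inverse germ $Z(Y)$ at $0$ is holomorphic in this disc. The same is then true of $\Psi=\cW/\cY'$, and of $S$ by Proposition \ref{prop:structure}.
\end{proof}

\begin{lm}\label{lm:sing}
Let $\Lambda=S'(Y)-\ln|Y|$ and $x=|Y-Y_\pm|$. As $Y\to Y_\pm$ in $(Y_-,Y_+)$, there is a constant $c_\pm>0$ such that for every $k\ge0$
\[ \Big(x\frac d{dx}\Big)^k\Lambda\sim\frac{c_\pm\,k!}{\ln^{k+1}(1/x)} . \]
\end{lm}

\begin{proof}
By \eqref{eq:structure} and analytic continuation, $\Lambda=\frac12\sqrt D\,T/\cY'$ on $(Y_-,Y_+)\setminus\{0\}$. Let $\varepsilon=|Z-Z_\pm|$. The period is
\[ T=2\int_{p_1}^{p_2}\frac{dp}{\sqrt P}=\sqrt{\frac2\tau}\int_0^\pi\Big(\frac{p_1+p_2}2-p_0+\frac{p_2-p_1}2\cos\psi\Big)^{-1/2}d\psi . \]
At $\varepsilon=0$ the roots $p_1,p_2>0$ merge, while $p_0<0$ stays simple. The integral is an analytic function of $p_0$, $p_1+p_2$ and $(p_2-p_1)^2$. So $T$ is analytic and positive at $\varepsilon=0$.

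The extrema of $\Theta$ are non-degenerate. By the Morse lemma, $\cY'$ is, up to an analytic term, a sum of integrals $\int a(\psi,\varepsilon)(\varepsilon+\psi^2)^{-1/2}d\psi$ over an interval around $0$, with $a$ analytic and positive. Hence $\cY'=A_0(\varepsilon)\ln(1/\varepsilon)+B_0(\varepsilon)$, with $A_0,B_0$ analytic and $A_0(0)>0$. Integrating, $x=\varepsilon\big(A_1(\varepsilon)\ln(1/\varepsilon)+B_1(\varepsilon)\big)$, with $A_1,B_1$ analytic and $A_1(0)=A_0(0)$.

Set $\xi=1/\ln(1/\varepsilon)$. Then $\Lambda$ is an analytic function of $(\varepsilon,\xi)$, equal to $c_\pm\xi+O(\xi^2)+O(\varepsilon)$ with $c_\pm>0$. On such functions,
\[ x\frac d{dx}=\frac{A_1+\xi B_1}{A_0+\xi B_0}\,\big(\varepsilon\partial_\varepsilon+\xi^2\partial_\xi\big). \]
By induction, $(x\frac d{dx})^k\Lambda=c_\pm k!\,\xi^{k+1}+O(\xi^{k+2})+O(\varepsilon)$. Since $\xi\sim1/\ln(1/x)$, the lemma follows.
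\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}, items 2 and 3]
The case $k=0$ of Lemma \ref{lm:sing} shows that $S(Y)$ is not analytic at $Y_+$ or at $Y_-$. With Proposition \ref{prop:lower}, this proves item 2.

A Fourier coefficient of $\Theta$ has modulus $4e^{-a_2}$, so $\max|\Theta|\ge4e^{-a_2}$. Since $|Y_\pm|\le2|Z_\pm|$, we get $r_0\le e^{a_2}/2$. Conversely, measure $X,Z,\cY,\cW$ in units of $e^{a_2}$. The integrals \eqref{eq:integrals}, with $r=1/2$, then depend only on $(\mu,\chi)$, which lies in the compact set $[-2,2]\times[-2\pi,0]$. So $\cY$ and $\cW$ are holomorphic and uniformly bounded on a fixed polydisc. By the inverse function theorem, $\Psi$ is holomorphic on a smaller fixed polydisc, and so is $S$.
\end{proof}

\subsection{Absence of linear recurrences}

We use the principle that a solution of a linear differential equation with polynomial coefficients cannot behave like the inverse of a logarithm \cite{FGS}. The argument is short enough to give in full.

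\begin{proof}[Proof of Theorem \ref{thm:conv}, item 4]
A recurrence for $(b_{0j})$ would give a linear differential equation with polynomial coefficients for $S(Y)$, hence one for $\Lambda=S'-\ln Y$ on $(0,Y_+)$. Write it as $\sum_kQ_k(x)(x\frac d{dx})^k\Lambda=0$, where $x=Y_+-Y$ and the polynomials $Q_k$ do not all vanish at $0$. Let $k$ be the least index with $Q_k(0)\ne0$. By Lemma \ref{lm:sing}, the left-hand side is equivalent to $Q_k(0)c_+k!/\ln^{k+1}(1/x)$ as $x\to0$. This is a contradiction.
\end{proof}

\appendix

\section{Appendix: proofs of technical results}

\begin{proof}[Proof of Lemma \ref{lm:flat}]
Differentiating in $Y$, we see that $\partial_Y\phi\,\ln|\zeta|-\ln|z|$ extends smoothly. Along a ray in $\{X>0\}$, the function $\ln|\zeta|-\ln|z|$ is smooth in $r=|z|\ge0$. So $(\partial_Y\phi-1)\ln r$ is smooth in $r\geq 0$, which forces $\partial_Y\phi-1$ to be flat along the ray. This holds for an open set of directions, so $\partial_Y\phi-1$ is flat. Therefore the Taylor series of $\phi$ is $Y+e(X)$, with $e=O(X^2)$.

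It now follows that $\ln|\zeta|-\ln|z|$ extends smoothly. So $X^2+(Y+e)^2$ is divisible by $X^2+Y^2$ as a formal series. Substituting $Y=iX$ gives $e\,(e+2iX)=0$, hence $e=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
By Theorem \ref{thm:main}, $g=e^{-a_2}(e^{i\chi}s^{-1}+\nu+e^{-i\chi}s)$. Measuring $X,Z,\cY,\cW$ in units of $e^{a_2}$ removes the factor $e^{-a_2}$ from \eqref{eq:YW}. The coefficients of $1/f$ and $U$ are then rational polynomials in $\mu,\nu,e^{-i\chi}$, so the first assertion follows from \eqref{eq:bij}.

In these units, write $q=\mu\nu$, $\mathrm c_k=\cos k\chi$, $\mathrm s_k=\sin k\chi$ and $A'=2q^2+4A+8$. The terms $k\le2$ of $\cY$ and $k\le3$ of $\cW$ give, up to $O(4)$,
\begin{align*}
\cY={}&Z+(2\mathrm c_1+q)Z^2+4\mathrm s_1XZ+(q-2\mathrm c_1)X^2+(4\mathrm c_2+16q\mathrm c_1+A')Z^3\\
&+(12\mathrm s_2+24q\mathrm s_1)XZ^2+(A'-12\mathrm c_2)X^2Z+(8q\mathrm s_1-4\mathrm s_2)X^3,\\
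\cW={}&Z+\big((9+\tfrac A2)\mathrm c_1+\tfrac{11}2q\big)Z^2+(12+A)\mathrm s_1XZ+\big(\tfrac52q-(1+\tfrac A2)\mathrm c_1\big)X^2\\
&+\tfrac13\big((6A-B+110)\mathrm c_2+(8A+476)q\mathrm c_1+73q^2+116A+190\big)Z^3\\
&+\big((6A-B+90)\mathrm s_2+(5A+198)q\mathrm s_1\big)XZ^2\\
&+\big((B-6A-62)\mathrm c_2+(16-2A)q\mathrm c_1+17q^2+28A+50\big)X^2Z\\
&+\tfrac13\big((B-6A-18)\mathrm s_2+(A+138)q\mathrm s_1\big)X^3 .
\end{align*}
Inserting these in \eqref{eq:bij} yields the displayed coefficients.

For the coupled angular momenta $\nu=-2$, and $D$ has simple zeros at $t=t^\pm$. The pair $(\mu,\chi)$ tends to $(2,-\pi)$ at $t^+$ and to $(-2,0)$ at $t^-$. This proves the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADH0} J. Alonso, H. R. Dullin and S. Hohloch. Taylor series and twisting-index invariants of coupled spin-oscillators. \emph{J. Geom. Phys.} 140 (2019), 131--151.

\bibitem{ADH} J. Alonso, H. R. Dullin and S. Hohloch. Symplectic classification of coupled angular momenta. \emph{Nonlinearity} 33 (2020), 417--468.

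\bibitem{AH} J. Alonso and S. Hohloch. The height invariant of a four-parameter semitoric system with two focus-focus singularities. \emph{J. Nonlinear Sci.} 31 (2021).

\bibitem{AHP} J. Alonso, S. Hohloch and J. Palmer. The twisting index in semitoric systems. arXiv:2309.16614.

\bibitem{Chr} O. Christov. Semi-global symplectic invariant of the champagne bottle. arXiv:2605.21985.

\bibitem{Dul} H. R. Dullin. Semi-global symplectic invariants of the spherical pendulum. \emph{J. Differential Equations} 254 (2013), 2942--2963.

\bibitem{EM} T. Eguchi and K. Maruyoshi. Seiberg--Witten theory, matrix model and AGT relation. arXiv:1006.0828.

\bibitem{FGS} P. Flajolet, S. Gerhold and B. Salvy. On the non-holonomic character of logarithms, powers, and the $n$th prime function. \emph{Electron. J. Combin.} 11(2) (2005), A2.

\bibitem{HP} S. Hohloch and J. Palmer. A family of compact semitoric systems with two focus-focus singularities. \emph{J. Geom. Mech.} 10 (2018), 331--357.

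\bibitem{IM} H. Itoyama and A. Morozov. Prepotential and the Seiberg--Witten theory. arXiv:hep-th/9512161.

\bibitem{LFP} Y. Le Floch and \'A. Pelayo. Symplectic geometry and spectral properties of classical and quantum coupled angular momenta. \emph{J. Nonlinear Sci.} 29 (2019), 655--708. arXiv:1607.05419.

\bibitem{Mat} M. Matone. Instantons and recursion relations in $N=2$ SUSY gauge theory. \emph{Phys. Lett. B} 357 (1995), 342--348.

\bibitem{PT} \'A. Pelayo and X. Tang. \VN's conjecture on focus-focus singular fibers with multiple pinched points. arXiv:1803.00998.

\bibitem{PV} \'A. Pelayo and S. \VN. Semitoric integrable systems on symplectic 4-manifolds. \emph{Invent. Math.} 177 (2009), 571--597.

\bibitem{SZ} D. A. Sadovski\'i and B. I. Zhilinski\'i. Monodromy, diabolic points, and angular momentum coupling. \emph{Phys. Lett. A} 256 (1999), 235--244.

\bibitem{VN} S. \VN. On semi-global invariants for focus-focus singularities. \emph{Topology} 42 (2003), 365--380.

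\bibitem{VW} S. \VN{} and C. Wacheux. Smooth normal forms for integrable Hamiltonian systems near a focus-focus singularity. \emph{Acta Math. Vietnam.} 38 (2013), 107--122.

\bibitem{WZ} H. S. Wilf and D. Zeilberger. An algorithmic proof theory for hypergeometric (ordinary and ``$q$'') multisum/integral identities. \emph{Invent. Math.} 108 (1992), 575--633.

\end{thebibliography}

\end{document}
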